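\documentclass[11pt,a4paper]{article}
\title{\bf A short proof of the Fang--Luo--Thalmaier theorems\\
on stochastic flows with Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.7cm]{geometry}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\EQ{\mathbb{E}_{\mathbb{Q}}}
\def\d{\textup{d}}
\def\ch{{\bf 1}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Leb{\textup{Leb}}
\def\div{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\loc{\textup{loc}}
\def\fin{\hfill$\square$\medskip}
\def\bint{-\hskip-4.1mm\int}
\newcommand{\ra}{\rightarrow}
\newcommand{\ee}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

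\begin{document}
\maketitle

\begin{abstract}
Let the It\^o equation $\d X_t=\sum_{j=1}^mA_j(X_t)\,\d w^j_t+A_0(X_t)\,\d t$
have coefficients of linear growth, and let $(\div A_0)^-$ and
$|\nabla A_j|^2$, $j\geq1$, be exponentially integrable for the Gaussian
measure $\gamma_d$. We give a short proof of the two main results of Fang,
Luo and Thalmaier: (i) if the coefficients are continuous and pathwise
uniqueness holds, then $(X_t)_\#\gamma_d$ has a density in $L\log L$;
(ii) if $A_0\in W^{1,q}_{\loc}$ with $q>1$, then there is a stochastic flow
of measurable maps with such a density, unique under an integrability
condition along its paths. Both follow from one linear Gronwall inequality
for the logarithm of the Jacobian, valid on any time interval. An example
shows that uniqueness in (ii) can fail if only the existence of a density in
$L\log L$ is required.
\end{abstract}

\section{Introduction}

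Given Borel vector fields $A_0,A_1,\ldots,A_m$ on $\R^d$ and an
$m$-dimensional Brownian motion $w$, we study the stochastic differential
equation (SDE)
\begin{equation}\label{SDE}
\d X_t=\sum_{j=1}^mA_j(X_t)\,\d w^j_t+A_0(X_t)\,\d t,\qquad X_0=x,
\end{equation}
on an arbitrary interval $[0,T]$. Lipschitz coefficients generate a flow of
homeomorphisms \cite{Kunita}. With less regularity, one asks whether
\eqref{SDE} can still be solved for almost every $x$, and whether the image
$(X_t)_\#\gamma_d$ of the standard Gaussian measure has a density.

For ordinary differential equations these questions go back to Cruzeiro
\cite{Cruzeiro} and to DiPerna and Lions \cite{DL}. Crippa and De Lellis
\cite{CDL} found an approach through maximal functions, and X.~Zhang
\cite{Zhang10} carried it over to SDE. Fang, Luo and Thalmaier \cite{FLT}
then treated coefficients of linear growth such that, for some $\lambda_0>0$,
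\begin{equation}\label{FLT}
\int_{\R^d}\exp\bigg[\lambda_0\Big(|\delta(A_0)|+\sum_{j=1}^m
\big(|\delta(A_j)|^2+|\nabla A_j|^2\big)\Big)\bigg]\d\gamma_d<+\infty,
\end{equation}
where $\delta(A)=\langle x,A\rangle-\div A$. Their proof starts from an $L^p$
estimate of the density, which holds only on a short interval $[0,T_0]$. An
iteration over such intervals gives an $L\log L$ bound up to time $T$. The
logarithmic functional of \cite{CDL} produces the solution on $[0,T_0]$, and
the pieces are then glued. The later version of Luo \cite{Luo}, for a
reference measure with polynomial decay, also rests on a short-time $L^p$
estimate and on this functional. Zhang \cite{Zhang13} avoids the restriction
on time by assuming exponential integrability with every exponent, which
does not cover \eqref{FLT}.

Our aim is to replace this scheme by a single estimate. We work under the
following hypotheses.

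\medskip
\noindent{\bf Assumptions (H):}
\begin{enumerate}
\item[(H1)] $|A_j(x)|\leq C_0(1+|x|)$ for $0\leq j\leq m$, and
$A_1,\ldots,A_m\in W^{1,1}_{\loc}$.
\item[(H2)] There are $\lambda>0$ and a function $V\geq0$ with
$\int e^{\lambda V}\d\gamma_d<+\infty$ such that
$\sum_{j=1}^m|\nabla A_j|^2\leq V$ and, in the sense of distributions,
$-\div A_0\leq V$.
\end{enumerate}
Under (H1), condition \eqref{FLT} implies (H2): take
$V=|\delta(A_0)|+C_0(|x|+|x|^2)+\sum_{j\geq1}|\nabla A_j|^2$ and $\lambda$
small. The three theorems below are numbered like their counterparts in
\cite{FLT}.

\begin{theorem}\label{thA}
Assume {\rm(H)}, that the coefficients are continuous, and that pathwise
uniqueness holds for \eqref{SDE}. Then there is an integrable random variable
$\Theta$ such that, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{LlogL}
(X_t)_\#\gamma_d=K_t\,\gamma_d\qquad\mbox{and}\qquad
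\int_{\R^d}K_t\log^+K_t\,\d\gamma_d\leq\Theta .
\end{equation}
\end{theorem}

\begin{theorem}\label{thB}
If the coefficients are globally Lipschitz, then almost surely
$(X_t)_\#\Leb_d$ and $\Leb_d$ have the same null sets for all $t\in[0,T]$.
\end{theorem}

The additional growth condition in \cite[Theorem 1.2]{FLT} is thus not needed.
Zhang \cite{Zhang13} had already observed this; see also Bouleau and Hirsch
\cite{BH} on the invertibility of the Jacobian in the Lipschitz case.
The terms used in the next statement are recalled in Definition \ref{def}.

\begin{theorem}\label{thC}
Assume {\rm(H)} and $A_0\in W^{1,q}_{\loc}$ for some $q>1$. Then \eqref{SDE}
has a stochastic flow of measurable maps $X$ which satisfies \eqref{LlogL} and
\begin{equation}\label{class}
\int_0^Tf(X_t)\,\d t<+\infty\quad(\P\times\gamma_d)\mbox{-a.s.},\qquad
\mbox{for every Borel } f\geq0 \mbox{ in } L^q_{\loc}.
\end{equation}
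Any solution satisfying \eqref{class} coincides with $X$. In particular, so
does any flow whose densities are bounded in $L^{q/(q-1)}(\P\times\gamma_d)$
on some interval $[0,T_0]$, $T_0>0$.
\end{theorem}

The uniqueness statement calls for a comment. In
\cite[Theorems 1.3 and 5.7]{FLT}, uniqueness is asserted among all flows
having densities. The proof (Proposition 5.6 there) uses a stability estimate
whose constant involves the $L^{q/(q-1)}$ norms of the densities of
\emph{both} flows, so it covers only the flows in the last sentence of
Theorem \ref{thC}. Some restriction is unavoidable: the Appendix gives
coefficients which satisfy all the hypotheses of \cite{FLT} and have two flows
with densities in $L\log L$. Theorem \ref{thC} therefore contains the whole
existence statement of \cite{FLT} and the uniqueness actually proved there.
The unrestricted assertion is false in general, although it holds for $q>d$
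(Remark \ref{rem}).

Our method is the following. For smooth coefficients we bound the expectation
of $\sup_{t\leq T}\log(1/\det\nabla X_t)$ (Section 2). This bounds the entropy
of $(X_t)_\#\gamma_d$, which gives Theorems \ref{thA} and \ref{thB} (Sections 3
and 4). It also says that, outside a set of trajectories of small probability,
the flow compresses volume by a bounded factor. Locally integrable functions
are then integrable along the paths, and Gronwall's lemma gives Theorem
\ref{thC} (Section 5). We need no $L^p$ estimate of the density, no subdivision
of time, no weak compactness and no logarithmic distance between solutions.

Several ingredients are borrowed. Combining the entropy inequality with
Gronwall's lemma is the scheme of Yau's relative entropy method \cite{Yau}.
For ordinary equations, density estimates on long intervals were obtained by
Clop, Jiang, Mateu and Orobitg \cite{CJMO} through the transport equation.
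The regularization and the one-sided condition on $\div A_0$ follow
\cite{Zhang13,Luo}, and the use of maximal functions comes from \cite{CDL}.
Integrating them along paths to compare solutions of an SDE is a known device,
see \cite{Zhang11,CJ}. The point of this note is that the single estimate of
Theorem \ref{key} supplies everything these tools require.

\section{Estimate of the Jacobian}

Throughout, $(\Omega,\F,\P)$ is the Wiener space with its filtration $(\F_t)$,
and $\Q=\P\times\gamma_d$. On $(\Omega\times\R^d,\Q)$, equipped with the
augmentation $(\G_t)$ of $(\F_t\otimes\mathcal B(\R^d))$, the process $w$ is a
Brownian motion and $x$ is an initial condition with law $\gamma_d$.
Convergence in probability refers to $\Q$. We write $B(x,r)$ for closed balls,
$B(r)=B(0,r)$, and use the Hilbert--Schmidt norm for matrices.

In this section the coefficients belong to $C_c^\infty$. Then $X_t$ is a flow
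of diffeomorphisms \cite{Kunita}. It\^o's formula, applied to $\log\det$ and to
the linear equation for $\nabla X_t$, shows that $J_t=\det\nabla X_t>0$
satisfies
\begin{equation}\label{Liouville}
\log J_t=\sum_{j=1}^m\int_0^t\div A_j(X_s)\,\d w^j_s
+\int_0^t\Big(\div A_0-\frac12\sum_{j=1}^m\tr\big[(\nabla A_j)^2\big]\Big)(X_s)\,\d s .
\end{equation}
Introduce the nonnegative process and the measure
$$S_t=\sup_{s\leq t}|X_s|^2+\sup_{s\leq t}\log\frac1{J_s},\qquad
\nu(\d y)=(2\pi)^{-d/2}e^{-|y|^2}\d y\leq\gamma_d(\d y).$$
Since $e^{-S_t}\leq e^{-|X_t|^2}J_t$, the change of variables $y=X_t(x)$ gives,
for every Borel $f\geq0$,
\begin{equation}\label{change}
\int_{\R^d}f(X_t)\,e^{-S_t}\,\d\gamma_d\leq\int_{\R^d}f\,\d\nu .
\end{equation}
Combining this with the elementary inequality $u\leq S_t+e^{u-S_t}$, we get,
for every bounded Borel function $\phi$,
\begin{equation}\label{entropy}
\int_{\R^d}\phi(X_t)\,\d\gamma_d\leq\int_{\R^d}S_t\,\d\gamma_d
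+\int_{\R^d}e^{\phi}\,\d\nu .
\end{equation}

\begin{theorem}\label{key}
Let $\kappa>0$ and put
$$W=(\div A_0)^-+\sum_{j=1}^m\Big(\frac12|\nabla A_j|^2+(\div A_j)^2\Big),\qquad
I=\int_{\R^d}e^{\kappa W}\d\nu,\qquad c_T=\EQ\sup_{t\leq T}|X_t|^2 .$$
Then $\EQ S_T\leq(1+c_T+I)\,e^{T/\kappa}$.
\end{theorem}

\noindent{\bf Proof.} The function $h(t)=\EQ S_t$ is bounded on $[0,T]$, because
the coefficients are in $C_c^\infty$. By Doob's inequality, the martingale $N$
in \eqref{Liouville} satisfies
$$\EQ\sup_{s\leq t}|N_s|\leq2\big(\EQ\langle N\rangle_t\big)^{1/2}
\leq1+\EQ\langle N\rangle_t .$$
Using $\tr[(\nabla A_j)^2]\leq|\nabla A_j|^2$, and then \eqref{entropy} with
$\phi=\kappa W$, we obtain
$$h(t)\leq1+c_T+\int_0^t\EQ W(X_s)\,\d s
\leq1+c_T+\frac1\kappa\int_0^t\big(h(s)+I\big)\,\d s .$$
Now apply Gronwall's lemma to $h+I$. \fin

\section{Absolute continuity of the push-forward}

Assume (H). Let $\rho_n$ be standard mollifiers supported in $B(1/n)$. Let
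$\chi_n=\chi(\cdot/n)$, where $\chi$ is a smooth function with values in
$[0,1]$, equal to $1$ on $B(1)$ and supported in $B(2)$. Set
$$A_j^n=\chi_n\,(A_j*\rho_n),\qquad 0\leq j\leq m,$$
and denote by $X^n,S^n,W^n$ the corresponding objects of Section 2. The letter
$C$ stands for constants independent of $n$.

We have $|A^n_j(x)|\leq2C_0(1+|x|)$, so the usual moment estimate bounds $c_T$
uniformly in $n$. Linear growth also gives
$|\nabla\chi_n|\,|A_j*\rho_n|\leq C$. Hence, by (H2) and Jensen's inequality,
$$-\div A_0^n\leq C+V*\rho_n,\qquad
\sum_{j=1}^m|\nabla A^n_j|^2\leq C+2V*\rho_n .$$
Thus $\kappa W^n\leq\lambda(1+V*\rho_n)$ for some $\kappa>0$ independent of $n$.
Since $e^{-|y+z|^2}\leq e^{1-|y|^2/2}$ when $|z|\leq1$, Jensen's inequality yields
$$\int_{\R^d}e^{\kappa W^n}\d\nu\leq e^\lambda\int_{\R^d}e^{\lambda V}*\rho_n\,\d\nu
\leq e^{\lambda+1}\int_{\R^d}e^{\lambda V}\d\gamma_d .$$
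By Theorem \ref{key},
\begin{equation}\label{Lambda}
\Lambda:=\sup_{n\geq1}\EQ S^n_T<+\infty .
\end{equation}

\begin{lemma}\label{density}
If $X^n\ra X$ in probability, uniformly on $[0,T]$, then $X$ satisfies
\eqref{LlogL} with $\E\,\Theta\leq\Lambda+2$.
\end{lemma}

\noindent{\bf Proof.} Pass to a subsequence which converges $\Q$-almost surely,
and put $\Theta=2+\liminf_n\int S^n_T\,\d\gamma_d$. By Fatou's lemma,
$\E\,\Theta\leq\Lambda+2$. For almost every $w$, letting $n\ra\infty$ in
\eqref{entropy} shows that $\mu_t=(X_t)_\#\gamma_d$ satisfies
$$\int_{\R^d}\phi\,\d\mu_t\leq\Theta-2+\int_{\R^d}e^\phi\,\d\gamma_d$$
for all $t\leq T$ and all bounded continuous $\phi$. This extends to bounded
Borel $\phi$, which are $(\mu_t+\gamma_d)$-a.e.\ limits of uniformly bounded
continuous functions. If $\gamma_d(E)=0$, take $\phi=k\ch_E$ and let
$k\ra\infty$; this gives $\mu_t(E)=0$. So $\mu_t=K_t\gamma_d$, and
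differentiation along balls provides a version of $K$ which is jointly
measurable. Finally take $\phi=k\wedge\log^+K_t$, for which
$e^\phi\leq1+K_t$, and let $k\ra\infty$. \fin

\noindent{\bf Proof of Theorem \ref{thA}.} As in \cite{FLT}, we use Theorem A of
Kaneko and Nakao \cite{KN}: \emph{if continuous coefficients $A_j^n$ obey a common
linear growth bound and converge locally uniformly to $A_j$, and if pathwise
uniqueness holds for the limiting equation, then the solutions driven by the
same Brownian motion satisfy
$\E\sup_{t\leq T}|X^n_t(x)-X_t(x)|^2\ra0$ for every $x$.}
Our approximations satisfy these conditions. Hence $X^n$ is Cauchy in
probability, its limit is a jointly measurable version of the solution, and
Lemma \ref{density} applies. \fin

\section{Quasi-invariance for Lipschitz coefficients}

\noindent{\bf Proof of Theorem \ref{thB}.} Here (H) holds with $V$ constant.
Since $\gamma_d$ and $\Leb_d$ have the same null sets, Theorem \ref{thA} gives
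$(X_t)_\#\Leb_d\ll\Leb_d$.

For the converse, fix $p>d\vee2$. The maps $X_t$ are homeomorphisms, and
$\E\sup_{t\leq T}|X_t(x)-X_t(y)|^p\leq C|x-y|^p$, see \cite{Kunita}. If $(e_i)$
is the canonical basis, Fatou's lemma shows that almost surely, for every $R$,
$$\liminf_{k\ra\infty}\ \sum_{i=1}^d\int_{B(R)}\sup_{t\leq T}
k^p\,|X_t(x+e_i/k)-X_t(x)|^p\,\d x<+\infty .$$
So $X_t\in W^{1,p}_{\loc}$ for all $t\leq T$. A continuous map of $\R^d$ into
itself of class $W^{1,p}_{\loc}$, $p>d$, sends null sets to null sets \cite{MM}.
Therefore, if $X_t^{-1}(E)$ is null, so is $E=X_t(X_t^{-1}(E))$. \fin

\section{The case of a Sobolev drift}

We now assume (H) and $A_0\in W^{1,q}_{\loc}$ with $q>1$. We use the notion of
flow of \cite[Definition 5.1]{FLT}. Write $\theta_sw=w_{s+\cdot}-w_s$.

\begin{definition}\label{def}
A \emph{solution} is a measurable map
$X\colon\Omega\times\R^d\ra C([0,T],\R^d)$ such that, for almost every $x$, the
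process $X(\cdot,x)$ is adapted and satisfies \eqref{SDE}. Equivalently, $X$ is
a $(\G_t)$-adapted solution of \eqref{SDE} under $\Q$. A solution is a
\emph{stochastic flow of measurable maps} if, for all $s,t\geq0$ with
$s+t\leq T$,
\begin{enumerate}
\item[\rm(i)] $(X_s(w,\cdot))_\#\gamma_d\ll\gamma_d$ for almost every $w$;
\item[\rm(ii)] $X_{s+t}=X_t\circ\Psi_s$ $\Q$-a.s., where
$\Psi_s(w,x)=(\theta_sw,X_s(w,x))$.
\end{enumerate}
\end{definition}

Since $\theta_sw$ is independent of $\G_s$, property (i) implies
\begin{equation}\label{shift}
(\Psi_s)_\#\Q=\P\times(X_s)_\#\Q\ll\Q .
\end{equation}

The first lemma is our substitute for an $L^p$ bound on the densities. The
other two are classical, and we include their short proofs.

\begin{lemma}\label{occupation}
Let $f_n$ and $f$ be Borel functions with values in $[0,+\infty]$.
\begin{enumerate}
\item[\rm(i)] If $(f_n)$ is bounded in $L^1_{\loc}$, then
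$\int_0^Tf_n(X^n_t)\,\d t$ is bounded in probability. If $f_n\ra0$ in
$L^1_{\loc}$, it tends to $0$ in probability.
\item[\rm(ii)] If $X^n\ra X$ in probability, uniformly on $[0,T]$, and
$f\in L^1_{\loc}$, then $\int_0^Tf(X_t)\,\d t<+\infty$ almost surely.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} On $\{S^n_T\leq R\}$ we have $|X^n_t|\leq\sqrt R$ and
$1\leq e^Re^{-S_t^n}$. By \eqref{Lambda}, \eqref{change} and Markov's inequality,
\begin{equation}\label{tail}
\Q\bigg(\int_0^Tf(X^n_t)\,\d t>L\bigg)\leq\frac\Lambda R
+\frac{Te^R}{L}\int_{B(\sqrt R)}f\,\d y\qquad\mbox{for all }R,L>0 .
\end{equation}
This gives (i). If $f$ is lower semicontinuous, then Fatou's lemma, applied
along an almost surely convergent subsequence, shows that \eqref{tail} also
holds for $X$. Letting $L\ra\infty$ and then $R\ra\infty$ gives (ii) in this
case. A general $f$ is dominated by the lower semicontinuous and locally
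integrable function $\sum_{k\geq0}\ch_{U_k}$, where $U_k\supset\{f>k\}$ is open
and $\Leb_d(U_k\setminus\{f>k\})\leq2^{-k}$. \fin

\begin{lemma}\label{pointwise}
There is a Borel function $g\colon\R^d\ra[0,+\infty]$ in $L^q_{\loc}$ such that,
for all $x\neq y$,
\begin{equation}\label{Lip}
\frac{|A_0(x)-A_0(y)|}{|x-y|}\leq g(x)+g(y),\qquad
\sum_{j=1}^m\frac{|A_j(x)-A_j(y)|^2}{|x-y|^2}\leq g(x)+g(y).
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $Mf(x)$ be the supremum of the averages of $|f|$ over
$B(x,r)$, $0<r\leq1$. By the Hardy--Littlewood theorem \cite{Stein}, $M$ maps
$L^p_{\loc}$ into itself for $p>1$. For $F\in W^{1,1}_{\loc}$, $r\leq1$ and
$0<\ee<1$,
$$\bint_{B(r)}|F(x+z)-F(x+\ee z)|\,\d z
\leq r\int_\ee^1\bint_{B(x,ur)}|\nabla F|\,\d z\,\d u\leq r\,M|\nabla F|(x).$$
The first inequality follows by integrating along segments if $F$ is smooth,
and by approximation in general. Letting $\ee\ra0$ at a Lebesgue point $x$, we
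see that the average of $|F-F(x)|$ over $B(x,r)$ is at most
$r\,M|\nabla F|(x)$. Now let $x,y$ be Lebesgue points with $r=|x-y|\leq1$.
Averaging $|F(x)-F(z)|+|F(z)-F(y)|$ over the ball with diameter $[x,y]$, which
lies in $B(x,r)\cap B(y,r)$, we get
$$|F(x)-F(y)|\leq2^d|x-y|\,\big(M|\nabla F|(x)+M|\nabla F|(y)\big).$$
When $|x-y|>1$ we use linear growth instead. So we may take
$$g(x)=C\Big(1+|x|^2+M|\nabla A_0|(x)+\sum_{j=1}^m\big(M|\nabla A_j|(x)\big)^2\Big)$$
at the common Lebesgue points of the coefficients, and $g=+\infty$ elsewhere.
Since $|\nabla A_j|^2\leq V\in L^q_{\loc}$ for $j\geq1$, we have
$g\in L^q_{\loc}$. \fin

\begin{lemma}\label{Gronwall}
Let $\xi_t=\sum_{j=1}^m\int_0^t\sigma_j\,\d w^j_s+\int_0^t\sigma_0\,\d s$ be an
It\^o process in $\R^d$ such that
$$2\langle\xi,\sigma_0\rangle+\sum_{j=1}^m|\sigma_j|^2\leq\alpha\,|\xi|^2+\beta,$$
where $\alpha,\beta\geq0$ are progressively measurable and almost surely
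integrable on $[0,T]$. Then, for all $\ee,\eta,L>0$,
$$\Q\Big(\sup_{t\leq T}|\xi_t|\geq\ee\Big)\leq
\Q\bigg(\int_0^T\alpha\,\d t\geq L\bigg)+\Q\bigg(\int_0^T\beta\,\d t\geq\eta\bigg)
+\frac{e^L\eta}{\ee^2}.$$
\end{lemma}

\noindent{\bf Proof.} By It\^o's formula,
$U_t:=|\xi_t|^2\exp(-\int_0^t\alpha\,\d s)\leq\int_0^t\beta\,\d s+N_t$, where $N$
is a local martingale starting at $0$. Let $\tau$ be the minimum of $T$ and the
first time at which $|\xi_t|\geq\ee$ or $\int_0^t\beta\,\d s\geq\eta$. Then
$N_{t\wedge\tau}\geq-\eta$ is a supermartingale, so $\EQ U_\tau\leq\eta$. If
the event on the left occurs and the two events on the right do not, then
$U_\tau\geq e^{-L}\ee^2$. Conclude by Markov's inequality. \fin

\noindent{\bf Proof of Theorem \ref{thC}.} Put
$u_n=\sum_{j=0}^m|A^n_j-A_j|^2$. The coefficients are locally bounded, so
$u_n\ra0$ in $L^1_{\loc}$.

\smallskip
\emph{Step 1: convergence.} Let $\xi=X^n-X^k$, whose coefficients are
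$$\sigma_j=\big[A_j(X^n)-A_j(X^k)\big]+(A_j^n-A_j)(X^n)-(A_j^k-A_j)(X^k).$$
By \eqref{Lip} and $2ab\leq a^2+b^2$, Lemma \ref{Gronwall} applies with
$$\alpha=1+4g(X^n)+4g(X^k),\qquad\beta=4u_n(X^n)+4u_k(X^k).$$
By Lemma \ref{occupation}(i), $\int_0^T\alpha\,\d t$ is bounded in probability
uniformly in $n,k$, and $\int_0^T\beta\,\d t\ra0$ in probability as
$n,k\ra\infty$. Let $n,k\ra\infty$, then $\eta\ra0$, then $L\ra\infty$. We find
that $X^n$ converges in probability, uniformly on $[0,T]$, to a continuous
adapted process $X$. Lemmas \ref{density} and \ref{occupation}(ii) show that $X$
satisfies \eqref{LlogL} and \eqref{class}.

\smallskip
\emph{Step 2: the equation.} Put $\Delta_n=\sup_{t\leq T}|X^n_t-X_t|$ and
$G_n=\int_0^T(g(X^n_t)+g(X_t))\,\d t$. In probability, $\Delta_n\ra0$ and $G_n$
is bounded. By \eqref{Lip},
\begin{align*}
\int_0^T|A_0^n(X^n_t)-A_0(X_t)|\,\d t
&\leq\bigg(T\int_0^Tu_n(X^n_t)\,\d t\bigg)^{1/2}+\Delta_nG_n,\\
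\sum_{j=1}^m\int_0^T|A_j^n(X^n_t)-A_j(X_t)|^2\,\d t
&\leq2\int_0^Tu_n(X^n_t)\,\d t+2\Delta_n^2G_n .
\end{align*}
Both right-hand sides tend to $0$ in probability. Hence all the integrals in the
equation for $X^n$ converge, and $X$ is a solution.

\smallskip
\emph{Step 3: uniqueness.} Let $Y,Z$ solve the SDE with the same Brownian motion
and the same initial value, and suppose that $g(Y_t)+g(Z_t)$ is almost surely
integrable in time. Lemma \ref{Gronwall} applies to $\xi=Y-Z$ with
$\alpha=3g(Y)+3g(Z)$ and $\beta=0$. Letting $\eta\ra0$ and then $L\ra\infty$
gives $Y=Z$. In particular, $X$ is the only solution satisfying \eqref{class}.

\smallskip
\emph{Step 4: the flow property.} By \eqref{shift}, composition with $\Psi_s$
preserves almost sure statements and limits in probability, such as those which
define It\^o integrals. So $X_t\circ\Psi_s$ is $(\G_{s+t})$-adapted, solves the
SDE driven by $\theta_sw$ with initial value $X_s$, and $g$ is integrable along
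its paths. The same is true of $X_{s+t}$. By Step 3 the two processes agree on
$[0,T-s]$.

\smallskip
Finally, let $Y$ be a flow whose densities are bounded in $L^{q/(q-1)}(\Q)$ on
$[0,T_0]$, and let $f\geq0$ be in $L^q_{\loc}$. By H\"older's inequality,
$\EQ\int_0^{T_0}(f\ch_{B(R)})(Y_t)\,\d t<+\infty$ for every $R$. Since paths are
bounded, $f(Y_t)$ is almost surely integrable on $[0,T_0]$. The flow property
and \eqref{shift} for $Y$ give the same on each interval
$[s,(s+T_0)\wedge T]$. So $Y$ satisfies \eqref{class}, and $Y=X$. \fin

\begin{remark}\label{rem}\rm
If $q>d$, every flow coincides with $X$. A flow spends no time in a null set, so
we may use the continuous versions of the coefficients. For $d<p<q$ and
$|x-y|\leq1$, Morrey's inequality \cite[Section 4.5.3]{EG} gives
$|A_j(x)-A_j(y)|\leq C|x-y|\,(M(|\nabla A_j|^p)(x))^{1/p}$. Thus \eqref{Lip}
holds with $g(x)$ alone on the right, for another $g\in L^q_{\loc}$, and Step 3
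needs integrability along $X$ only. This asymmetric argument is due to
Caravenna and Crippa \cite{CC}.
\end{remark}

\section{Appendix}

The following example is not used in the proofs above. It shows that a condition
such as \eqref{class} cannot be omitted from Theorem \ref{thC}. Its mechanism,
in which small squares are translated during the gaps of a Cantor set of times,
is that of Bru\`e, Colombo and Kumar \cite[Section 2]{BCK}, who apply it to the
continuity equation. We adapt it to obtain an autonomous equation and the flow
property.

\begin{proposition}\label{example}
Let $d=3$, $1<q<2$, $T=1$ and $A_1=\cdots=A_m=0$. There is a bounded
divergence-free field $A_0$ with $\nabla A_0\in L^q(\R^3)$ for which \eqref{SDE}
has a flow $Y\neq X$ whose densities are bounded in $L^r(\gamma_3)$ for some
$r>1$.
\end{proposition}

Here $\delta(A_0)=\langle x,A_0\rangle$ grows linearly, so all the hypotheses of
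\cite[Theorem 1.3]{FLT} hold.

\medskip
\noindent{\bf Proof.} Write $x=(s,y)\in\R\times\R^2$, and fix
$0<\mu\leq1/3$ with $2\cdot3^{q-1}\mu^{2-q}<1$. A \emph{gap} is a component of the
complement in $\R$ of the middle-thirds Cantor set. The two unbounded gaps have
level $0$, and the $2^{k-1}$ gaps of length $3^{-k}$ have level $k$.

\smallskip
\emph{Step 1: a family of curves.} For $k\geq1$ define a smooth function $a_k$ on
$\R$ as follows. On the gaps of level $j<k$, put $a_k=\mu^j$. What remains are
$2^{k-1}$ closed intervals, each having a gap of level $k$ as its middle third.
On each of them let $a_k$ pass monotonically from one end value to the other,
with $a_k'$ compactly supported in that gap, $|a_k'|\leq C3^k$ and
$|a_k''|\leq C9^k$. Then $\mu^{k-1}\leq a_k\leq1$ and $a_{k+1}\leq a_k$.

Let $D$ be the set of $y\in[-\frac12,\frac12]^2$ having a unique expansion
$y=\sum_{k\geq1}3^{-k}\ee_k$ with $\ee_k\in\{-1,0,1\}^2$. It has area $1$. Set
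$$\Gamma_s(y)=\sum_{k\geq1}3^{-k}a_k(s)\,\ee_k,\qquad E_s=\Gamma_s(D).$$
If $s$ lies in a gap of level $k$, then
$\Gamma_s(y)=c(s)+\mu^k\sum_{j>k}3^{-j}\ee_j$, where
$c(s)=\sum_{j\leq k}3^{-j}a_j(s)\ee_j$. So $E_s$ fills, up to a null set, $9^k$
squares of side $\ell_k=(\mu/3)^k$ with centres $c(s)$. If two words
$(\ee_1,\ldots,\ee_k)$ first differ at index $i$, the distance between their
centres in the sup norm is at least
$$a_i(s)\Big(3^{-i}-2\sum_{i<j\leq k}3^{-j}\Big)=3^{-k}a_i(s)\geq3\ell_k .$$
Hence $\Gamma_s\colon D\ra E_s$ is a bijection which multiplies areas by
$\mu^{2k}$.

\smallskip
\emph{Step 2: the vector field.} Take $\zeta\in C_c^\infty((-1,1)^2)$ equal to $1$
near $[-\frac12,\frac12]^2$, and write $v^\perp=(-v_2,v_1)$. For $s$ in a gap of
level $k\geq1$, put
$$b(s,y)=\sum_c\nabla_y^\perp\bigg[\zeta\Big(\frac{y-c(s)}{\ell_k}\Big)\,
\big\langle c'(s),(y-c(s))^\perp\big\rangle\bigg],$$
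where the sum runs over the $9^k$ centres. Put $b=0$ for all other $s$. The terms
have disjoint supports, and $b=c'(s)$ on the square centred at $c(s)$. In this gap
$c'=3^{-k}a_k'\ee_k$, so $|c'|\leq C$ and $|c''|\leq C3^k$. It follows that $b$ is
smooth and compactly supported in each gap, with $|b|\leq C$ and
$|\nabla_{s,y}b|\leq C/\ell_k$. The supports at level $k$ have total volume at
most $C(2/3)^k\mu^{2k}$. Therefore the sum over the gaps converges in
$W^{1,q}(\R^3)$, since
$$\sum_k(2/3)^k\mu^{2k}\ell_k^{-q}=\sum_k\big(2\cdot3^{q-1}\mu^{2-q}\big)^k<+\infty .$$
Let $A_0=(1,b)$, which is divergence-free. The functions $3^{-k}a_k'$ are uniformly
bounded and have disjoint supports, and the Cantor set is null. So each
$s\mapsto(s,\Gamma_s(y))$, $y\in D$, is a Lipschitz integral curve of $A_0$.

\smallskip
\emph{Step 3: the second flow.} The flow $X$ of Theorem \ref{thC} is deterministic
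here. The fields $A_0^n$ are uniformly bounded and divergence-free on $B(n)$, so
Fatou's lemma gives $(X_t)_\#\Leb_3\leq\Leb_3$. Write
$X_t(s,y)=(s+t,\Phi_{s,s+t}(y))$. For almost every $s$ we then have
$(\Phi_{s,s+t})_\#\Leb_2\leq\Leb_2$, first for rational $t$ and then, by
continuity and Fatou's lemma, for all $t\leq1$.

Fix such an $s$. Say that $y$ is \emph{captured} in a gap $I$ if
$\Phi_{s,\sigma}(y)\in E_\sigma$ for some $\sigma\in I\cap[s,s+1]$. Since $b$ is
smooth in $I$, the trajectory then agrees on all of $I\cap[s,s+1]$ with a unique
curve $\Gamma_\sigma(z)$, $z\in D$. So the points captured in a gap of level $j$
have area at most $\mu^{2j}$. As $\sum_j2^j\mu^{2j}<+\infty$, almost every $y$ is
captured in only finitely many gaps. Let $Y$ follow $X$ up to the first of these
gaps, and from then on follow the corresponding curve $(\sigma,\Gamma_\sigma(z))$.
If there is no capture, let $Y=X$. Then $Y$ is a solution.

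Suppose that $\sigma=s+t$ lies in a gap of level $k$. The points not yet captured
contribute at most $1$ to the density of $(Y_t)_\#\Leb_3$ on the slice
$\{\sigma\}\times\R^2$. Those first captured in a given gap of level $j$
contribute at most $\mu^{2j-2k}\ch_{E_\sigma}$. Summing over the gaps, the density
is at most $1+C\mu^{-2k}\ch_{E_\sigma}$. This is bounded outside a fixed bounded
set. It is locally in $L^r$ as soon as $\sum_k(2/3)^k\mu^{2k(1-r)}<+\infty$, which
holds for $r>1$ close to $1$. Since $|Y_t(x)-x|\leq C$, passing from $\Leb_3$ to
$\gamma_3$ costs a factor at most $Ce^{C|x|}$. So the densities of
$(Y_t)_\#\gamma_3$ are bounded in $L^r(\gamma_3)$.

To check the flow property, restart $Y$ at a time $t$. For almost every $x$, the
number $s+t$ lies in a gap. A trajectory already captured is captured again at
once, by the same curve. A trajectory not yet captured restarts from $X_t(x)$ and,
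by the flow property of $X$, has the same first capture. Thus $Y$ is a flow.

Finally, $Y_{1/2}$ maps $(-\frac16,0)\times D$, of volume $1/6$, into
$\{(\sigma,y)\colon\frac13<\sigma<\frac12,\ y\in E_\sigma\}$, of volume $\mu^2/6$.
Since $(X_{1/2})_\#\Leb_3\leq\Leb_3$, we have $Y\neq X$. \fin

\end{document}
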